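\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\title{A Neumaier-Type Bound Forcing the $Q$-Polynomial Property\\ of Distance-Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}
\begin{abstract}
Consider a distance-regular graph $\Gamma$ of valency $k$ and diameter $D\ge3$ with second largest eigenvalue $\theta_1$, and write $b=b_1/(\theta_1+1)$. Assume that $c_2\ge2$ or $a_1\le k^{0.99}$. We prove that $\Gamma$ is $Q$-polynomial whenever $k\ge(D(b+1))^Cc_D$, where $C$ is an absolute constant. No clique structure and no bound on the smallest eigenvalue are assumed, and the exponent does not depend on the diameter. In this range the Bannai--Ito conjecture therefore holds, and the product bound of Hong, Hu and Lv on the smallest eigenvalue is an equality. We also obtain a power saving for the second eigenvalue: if $\Gamma$ is not $Q$-polynomial, then $\theta_1<Dk\,(c_D/k)^{1/C}$. The proof combines the absolute bound with a moment problem arising from the Krein conditions.
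\end{abstract}

\section{Introduction}

In this paper $\Gamma$ is a distance-regular graph of diameter $D\ge3$, with intersection numbers $a_i,b_i,c_i$ and distinct eigenvalues $k=\theta_0>\theta_1>\cdots>\theta_D$. The primitive idempotent belonging to $\theta_h$ is $E_h$, and
\[
 b\coloneqq\frac{b_1}{\theta_1+1}.
\]

Bannai and Ito \cite[p.~312]{BI} conjectured that all primitive distance-regular graphs of large diameter are $Q$-polynomial. The survey \cite[Section~5.4]{VDKT} records several characterizations of the $Q$-polynomial property, but no real progress on the conjecture. The difficulty is that the property consists of exact equalities, and these have to be deduced from general information about the graph.

In diameter two, where $b+1=-\theta_2$, Neumaier \cite{Neu} showed that one inequality can force exact structure. If a primitive strongly regular graph has valency larger than a certain polynomial in $b$, then it is a Latin square graph or a Steiner graph. Koolen and Bang \cite{KB} took up the corresponding problem for $D\ge3$ and $c_2\ge2$. They showed that, for fixed $\theta_D$, all but finitely many of these graphs are geometric. Lv and Koolen \cite{LK} studied the geometric case and asked whether $b$ and $D$ control $\theta_D$. Hong, Hu and Lv \cite{HHL} proved that they do:
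\begin{equation}\label{eq:HHL}
 -\theta_D\le\prod_{i=2}^D\frac{1-u_i}{u_1-u_i}<(b+1)^{D-1},
\end{equation}
where $(u_i)$ is the standard sequence of $\theta_1$. They also proved that the first inequality is an equality exactly when $\Gamma$ is $Q$-polynomial with respect to $E_1$.

The exponent $D-1$ in \eqref{eq:HHL} is attained asymptotically. Hence a threshold for $k$ that is a power of $-\theta_D$ becomes, in terms of $b$, a power whose exponent grows with $D$. We avoid the smallest eigenvalue altogether and obtain an absolute exponent.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\Gamma$ be a distance-regular graph of diameter $D\ge3$ such that
\begin{equation}\label{eq:hyp}
 c_2\ge2\quad\text{or}\quad a_1\le k^{0.99}.
\end{equation}
If $k\ge\bigl(D(b+1)\bigr)^{C}c_D$, then $\Gamma$ is $Q$-polynomial with respect to $E_1$.
\end{theorem}

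The constant $C$ is effective but very large. The proof passes through the following criterion, which does not require \eqref{eq:hyp}.

\begin{theorem}\label{thm:gaps}
There is an absolute constant $C_0$ with the following property. Let $\Gamma$ be a distance-regular graph of diameter $D\ge3$, and let $g$ be the least of the numbers
\[
 \frac1{2D}\quad\text{and}\quad\frac{\theta_j-\theta_{j+1}}k\qquad(0\le j\le\min\{31,D-1\}).
\]
If $c_D\le g^{C_0}k$, then $\Gamma$ is $Q$-polynomial with respect to $E_1$.
\end{theorem}

Read in the other direction, our results restrict every graph that is not $Q$-polynomial.

\begin{corollary}\label{cor:gap}
Let $\Gamma$ satisfy \eqref{eq:hyp}, and suppose that it is not $Q$-polynomial with respect to $E_1$. Then
\[
 \theta_1<Dk\left(\frac{c_D}{k}\right)^{1/C}.
\]
In particular, if $c_D\le k^{1-\eta}$, then $\theta_1<Dk^{1-\eta/C}$.
\end{corollary}

\begin{corollary}\label{cor:smallest}
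Let $\Gamma$ satisfy \eqref{eq:hyp}. Then either the first inequality in \eqref{eq:HHL} is an equality, or
\[
 -\theta_D\le k<\bigl(D(b+1)\bigr)^Cc_D.
\]
\end{corollary}

\begin{remark}
\begin{enumerate}[label=(\roman*)]
\item The Grassmann graph $J_q(N,D)$ has $b=q$ and $k/c_D\ge q^{N-2D+1}$. It satisfies the inequality of Theorem~\ref{thm:main} as soon as $N\ge2D+C\log_q(D(q+1))$. Thus the theorem reaches graphs with $-\theta_D=k^{1/2-o(1)}$. In a comparable range, the Grassmann and bilinear forms graphs have been characterized under the assumption of classical parameters; see \cite{LK2} and its references.

\item Suppose that $\Gamma$ is geometric, with $c_2\ge2$ and Delsarte cliques of order $s+1$. In the notation of \cite{LK}, we have $k/c_D=s/\phi_{D-1}$. So $s<(D(b+1))^C\phi_{D-1}$ unless $\Gamma$ is $Q$-polynomial. This is an analogue, for every diameter, of Neumaier's bound for partial geometries \cite[Theorem~4.5]{Neu}.

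\item Kivva \cite{Ki1} proved that a distance-regular graph of fixed diameter with a dominant distance has a spectral gap proportional to $k$. In \cite{Ki2} he characterized the Johnson and Hamming graphs among geometric graphs with $b$ close to $1$. Corollary~\ref{cor:gap} saves a power of $k$, and $b$ is unrestricted in Theorem~\ref{thm:main}.

\item We do not prove the full Bannai--Ito conjecture. Graphs in which $k/c_D$ is at most a fixed power of $D(b+1)$, such as the dual polar and alternating forms graphs, lie outside Theorem~\ref{thm:main}. Nor do we classify the $Q$-polynomial graphs that satisfy its hypothesis.
\end{enumerate}
\end{remark}

When $c_D/k$ is small, the intersection matrix is nearly triangular, an approximation that Kivva also used. If its largest eigenvalues are well separated, we show that the $j$-th Schur power of $E_1$ has too small a rank to involve $E_h$ for $h>j$. Nozaki \cite{Noz} used the absolute bound to force the $Q$-polynomial property under a different hypothesis, on the number of vertices. Most of our work goes into proving the separation. For this we regard the Krein parameters $q_{11}^h$ as a probability measure and compute its moments from a random walk.

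Section~2 fixes notation and lists the known results that we use. The theorems and corollaries are proved in Section~3. Section~4 shows that $C\ge3$ and that \eqref{eq:hyp} cannot be omitted.

\section{Preliminaries}

Our general references are \cite{BCN,VDKT}. Let $n$ be the number of vertices of $\Gamma$, let $k_i$ be the number of vertices at distance $i$ from a given one, and let $m_h$ be the rank of $E_h$. The graph is \emph{$Q$-polynomial with respect to $E_1$} if the primitive idempotents can be ordered, starting with $E_0,E_1$, so that the $j$-th is an entrywise polynomial of degree $j$ in $E_1$.

We normalize by putting
\begin{gather*}
 \alpha_i=\frac{a_i}k,\qquad \beta_i=\frac{b_i}k,\qquad \gamma_i=\frac{c_i}k,\qquad \delta_i=1-\beta_i=\alpha_i+\gamma_i,\qquad \pi_i=\frac{k_i}n,\\
 x_h=\frac{\theta_h}k,\qquad t=x_1,\qquad \gamma=\gamma_D,\qquad \eps=\sqrt\gamma.
\end{gather*}
The sequences $\gamma_i$ and $\delta_i$ are nondecreasing, $\delta_0=0$, $\delta_D=1$, and $\pi_i\beta_i=\pi_{i+1}\gamma_{i+1}$. From now on, ``eigenvalue'' refers to the numbers $x_h$.

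For a function $f$ on $\{0,\ldots,D\}$, set
\[
 (Lf)(i)=\gamma_if(i-1)+\alpha_if(i)+\beta_if(i+1).
\]
The operator $L$ is similar to the symmetric tridiagonal matrix $M$ with $M_{ii}=\alpha_i$ and $M_{i,i+1}=\sqrt{\beta_i\gamma_{i+1}}$. Define polynomials $U_0=1,U_1,\ldots,U_D$ by
\[
 xU_i=\gamma_iU_{i-1}+\alpha_iU_i+\beta_iU_{i+1}.
\]
Then $f_h(i)\coloneqq U_i(x_h)$ is the standard sequence of $\theta_h$. We have $Lf_h=x_hf_h$, and $(\sqrt{\pi_i}f_h(i))_i$ is the corresponding eigenvector of $M$. Put
\[
 \cF_j\coloneqq\operatorname{span}\{f_0,\ldots,f_j\}.
\]
The ratios $\sigma_l(x)\coloneqq U_{l+1}(x)/U_l(x)$ satisfy $\sigma_0=x$ and
\begin{equation}\label{eq:ratio}
 \beta_l\sigma_l=x-\alpha_l-\gamma_l/\sigma_{l-1}.
\end{equation}

\begin{lemma}\label{lem:standard}
\begin{enumerate}[label=(\roman*)]
\item We have $1/m_h=\sum_i\pi_if_h(i)^2$.
\item Every pointwise product $f_{h_1}\cdots f_{h_r}$ equals $\sum_hp_hf_h$, where
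\[
 p_h\ge0,\qquad\sum_hp_h=1,\qquad\sum_hp_hx_h=x_{h_1}\cdots x_{h_r}.
\]
If $p_h>0$, then $m_h\le m_{h_1}\cdots m_{h_r}$.
\item The function $f_1$ is strictly decreasing, and a nonzero member of $\cF_j$ has at most $j$ zeros.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is \cite[Theorem~4.1.4]{BCN}. For (ii), recall that $(n/m_h)E_h$ has entry $f_h(i)$ on pairs at distance $i$. A Schur product of such matrices is positive semidefinite, and its rank is at most the product of their ranks. The two sums are obtained by evaluating at $i=0$ and $i=1$.

For the first assertion of (iii), see \cite[Lemma~2.1]{HHL}. The second is the oscillation theorem for Jacobi matrices with positive off-diagonal entries \cite[Chapter~II]{GK}.
\end{proof}

In part (ii), we say that $f_h$ \emph{occurs} in the product if $p_h>0$.

\begin{lemma}\label{lem:basic}
We have $1-t\ge D^{-2}$ and $t\ge1/(8b)$. Moreover, $\|M-\operatorname{diag}(\delta_0,\ldots,\delta_D)\|\le3\eps$, and hence
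\begin{equation}\label{eq:weyl}
 |x_h-\delta_{D-h}|\le3\eps\qquad(0\le h\le D).
\end{equation}
\end{lemma}

\begin{proof}
Represent the vertices by unit vectors whose inner products are given by $f_1$. The triangle inequality along a geodesic gives $1-f_1(D)\le D^2(1-t)$. Also $f_1(D)<0$, because $f_1$ decreases and $\sum_i\pi_if_1(i)=0$. This proves the first bound.

Counting the neighbours of the middle vertex of an induced path of length two gives
\begin{equation}\label{eq:path}
 k\ge2a_1+3-c_2.
\end{equation}
Since $c_2\le b_1$, it follows that $k\le3b_1=3b(\theta_1+1)$. Interlacing with an induced path on four vertices gives $\theta_1\ge(\sqrt5-1)/2$. Hence $k\le8b\theta_1$.

Finally, the norm in question is at most $\gamma+2\sqrt\gamma$, and \eqref{eq:weyl} is Weyl's inequality.
\end{proof}

Hypothesis \eqref{eq:hyp} is used only through the next lemma.

\begin{lemma}\label{lem:alt}
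If \eqref{eq:hyp} holds, then at least one of the following is true:
\begin{enumerate}[label=(\alph*)]
\item $(\delta_{i+1}-\delta_i)+(\gamma_{i+1}-\gamma_i)\ge\delta_1$ for $0\le i<D$;
\item $\delta_1\le4\gamma_2^{1/100}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\delta_1=(a_1+1)/k$. If $a_1\le k^{0.99}$, then (b) holds. If $\Gamma$ has an induced quadrangle, then $c_{i+1}-b_{i+1}\ge c_i-b_i+a_1+2$ by Terwilliger's inequality \cite[Theorem~5.2.1]{BCN}, so (a) holds.

Otherwise $\Gamma$ is a Terwilliger graph with $c_2\ge2$. By \cite[Theorem~1.16.3]{BCN}, each local graph is the $s$-clique extension of a strongly regular graph with parameters $(\bar v,\bar k,\bar\lambda,\bar\mu)$, where
\[
 s\bar v=k,\qquad s(\bar k+1)=a_1+1,\qquad s\bar\mu=c_2-1.
\]
For this graph we have $\bar k(\bar k-\bar\lambda-1)=(\bar v-\bar k-1)\bar\mu$, and $\bar k\ge2\bar\lambda+3-\bar\mu$ as in \eqref{eq:path}. These give $(\bar k-\bar\mu)^2\le2\bar v\bar\mu$. Therefore $a_1+1\le2c_2+\sqrt{2kc_2}\le4\sqrt{kc_2}$, which implies (b).
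\end{proof}

The following is the case of \cite[Theorem~1.1]{JTZ} that we need.

\begin{lemma}[Juri\v{s}i\'{c}--Terwilliger--\v{Z}itnik]\label{lem:JTZ}
Suppose that $f_1^2\in\cF_2$, and that for some scalar $\tau$ the number $f_1(i-1)-\tau f_1(i)+f_1(i+1)$ is the same for all $1\le i\le D-1$. Then $\Gamma$ is $Q$-polynomial with respect to $E_1$.
\end{lemma}

\section{Proof of the main results}

We begin by turning eigenvalue gaps into vanishing Krein parameters.

\begin{proposition}\label{prop:products}
There is an absolute constant $K$ for which the following holds. Let $0<g\le1/(2D)$ and $\gamma\le g^K$. Let $a,j,r$ be integers with $1\le a\le j\le\min\{33,D-1\}$ and $2\le r\le33$. Suppose that each of $x_0-x_1$, $x_a-x_{a+1}$ and $x_j-x_{j+1}$ is at least $g$, and that
\begin{equation}\label{eq:pi}
 \pi_{D-j-1}\le g^K\pi_{D-a}^{\,r}.
\end{equation}
Then every product of $r$ members of $\cF_a$ lies in $\cF_j$.
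\end{proposition}

\begin{proof}
Since $g\le1/6$, we can make $\eps$ smaller than any fixed power of $g$ by increasing $K$, and we do so without further comment. By \eqref{eq:weyl}, we have $\beta_i\ge g/2$ for $i<D$. Hence
\begin{equation}\label{eq:piratio}
 \pi_i/\pi_{i+1}=\gamma_{i+1}/\beta_i\le2\gamma/g,\qquad \pi_D\ge1/2.
\end{equation}

\emph{Step 1: an upper bound for $m_0,\ldots,m_a$.}
Let $l<D-a$ and $x\ge x_a$. Then $x-\delta_l\ge g-3\eps$ by \eqref{eq:weyl}. Induction in \eqref{eq:ratio} shows that $\sigma_l$ is increasing on $[x_a,\infty)$ and that
\begin{equation}\label{eq:sigma}
 \beta_l\sigma_l(x)\ge x-\delta_l-\eps\ge g/2.
\end{equation}
So $f_h(D-a)\ge f_a(D-a)>0$ for $h\le a$. Lemma~\ref{lem:standard}(i) gives
\[
 m_h\le m^*\coloneqq\bigl(\pi_{D-a}f_a(D-a)^2\bigr)^{-1}\qquad(h\le a).
\]

\emph{Step 2: if $h>j$ and $x_h\le x_a^r$, then $m_h>(m^*)^r$.}
Write $x=x_h$, and note that $x\ge-3\eps$. Let $i_0$ be the largest index with $\delta_{i_0}\le x+7\eps$. Since $\delta_{D-j}\ge x+g-3\eps$, we have $i_0\le D-j-1$.

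Put $\phi_i=\sqrt{\pi_i}f_h(i)$. The principal submatrix of $M$ on $\{i_0+1,\ldots,D\}$ has all its eigenvalues above $x+4\eps$, and $M_{i_0,i_0+1}\le\eps$. The equation $M\phi=x\phi$ therefore gives $\sum_{i>i_0}\phi_i^2\le\phi_{i_0}^2/16$. Thus
\begin{equation}\label{eq:cut}
 1/m_h\le2\sum_{i\le i_0}\pi_if_h(i)^2.
\end{equation}

For $l<i_0$, put $s_l=(x_a-\delta_l)/\beta_l$, so that $s_l\ge g/2$. Since $x_a=\delta_l\cdot1+\beta_ls_l$, convexity gives $x_a^r\le\delta_l+\beta_ls_l^r$. As $x-\delta_l\ge-7\eps$, we obtain
\[
 |x-\alpha_l|\le x-\delta_l+15\eps\le\beta_ls_l^r+15\eps.
\]
Put $y_l=(1+g)\sigma_l(x_a)^r$. By \eqref{eq:sigma}, we have $y_l\ge(g/2)^r$ and $\sigma_l(x_a)\ge(1-2\eps/g)s_l$. Consequently,
\[
 \beta_ly_l\ge(1+g/2)\beta_ls_l^r\ge|x-\alpha_l|+\gamma(2/g)^r.
\]
Induction in the three-term recurrence now shows that
\[
 |f_h(i)|\le y_0\cdots y_{i-1}\le2f_a(i)^r\qquad(i\le i_0).
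\]

By \eqref{eq:piratio} and \eqref{eq:sigma}, the numbers $\pi_if_a(i)^{2r}$ at least double at each step for $i\le D-a$. Also $f_a(i)\le(2/g)f_a(i+1)$ for $i<D-a$. Hence \eqref{eq:cut} and \eqref{eq:pi} give
\[
 \frac1{m_h}\le16\,\pi_{D-j-1}f_a(D-j-1)^{2r}
 \le16\Bigl(\frac2g\Bigr)^{2rj}\pi_{D-j-1}f_a(D-a)^{2r}<(m^*)^{-r}.
\]

\emph{Step 3.}
By Steps 1 and 2 and Lemma~\ref{lem:standard}(ii), no $f_h$ with $h>j$ and $x_h\le x_a^r$ occurs in a product of $r$ of the functions $f_0,\ldots,f_a$. On the other hand, the same lemma shows that some $f_h$ with $x_h\le x_a^r$ occurs in $f_a^r$. Its index is at most $j$, so $x_j\le x_a^r$. Hence Step 2 applies to every $h>j$, and the result follows.
\end{proof}

The second half of the next proof is a finite version of a Bochner-type argument (compare \cite{VZ}). Poles are removed as in Fatou's lemma on rational power series.

\begin{proof}[Proof of Theorem~\ref{thm:gaps}]
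Let $2\le j\le\min\{31,D-1\}$. By \eqref{eq:piratio}, we have $\pi_{D-j-1}\le(2\gamma/g)^{j+1}$ and $\pi_{D-1}\ge\gamma/2$. So \eqref{eq:pi} holds with $a=1$ and $r=j$ when $C_0$ is large, and Proposition~\ref{prop:products} gives $f_1^j\in\cF_j$.

Write $u=f_1$. The values of $u$ are distinct, so $\cF_j$ is the space of polynomials in $u$ of degree at most $j$. This is also true for $j=0,1,D$. The theorem follows if $D\le32$, so assume $D\ge33$.

For $1\le i\le D-1$, put $\xi=u(i+1)-u(i)$ and $\xi'=u(i-1)-u(i)$. For $1\le j\le8$,
\[
 \beta_i\xi^j+\gamma_i\xi'^{\,j}=\sum_{l=0}^j\binom jl(-u(i))^{j-l}(Lu^l)(i).
\]
Since $L$ preserves $\cF_l$, this is the value at $u(i)$ of a polynomial $\Delta_j$ of degree at most $j$ that does not depend on $i$. Define
\[
 H=\Delta_1\Delta_3-\Delta_2^2,\qquad
 S=\frac{\Delta_1\Delta_4-\Delta_2\Delta_3}H,\qquad
 P=\frac{\Delta_2\Delta_4-\Delta_3^2}H.
\]
At $u(i)$ we have $H=\beta_i\gamma_i\xi\xi'(\xi-\xi')^2\ne0$, $S=\xi+\xi'$ and $P=\xi\xi'$. Direct expansion shows that, at the same points,
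\begin{align}
 \Delta_6\Delta_8-\Delta_7^2&=HP^5,\label{eq:P}\\
 \Delta_1\Delta_8-\Delta_2\Delta_7&=H(S^5-4S^3P+3SP^2).\label{eq:S}
\end{align}
After multiplication by $H^4$, these are polynomial equations of degree at most $30$ that hold at $D-1>30$ points. They are therefore identities.

We have $\deg H\le4$, and the left side of \eqref{eq:P} is a polynomial of degree at most $14$. Hence $P$ has no finite pole and $\deg P\le2$. The left side of \eqref{eq:S} is a polynomial of degree at most $9$. Hence $S$ has no finite pole and $\deg S\le1$. Thus $u(i-1)+u(i+1)=2u(i)+S(u(i))$ is an affine function of $u(i)$, and Lemma~\ref{lem:JTZ} applies.
\end{proof}

It remains to prove that the largest eigenvalues are separated. We fix the following conventions. Put
\[
 B=440,\qquad d=8B+1,\qquad T=1/t,\qquad \rho=\kappa t/D.
\]
All constants implied by $O(\cdot)$ are absolute, and $\kappa>0$ is an absolute constant that is small compared with them. Next we choose absolute constants $N_1,N_2,N_3$, in this order, each sufficiently large in terms of $K$, $C_0$ and the constants already chosen. Until the end of the proof of Proposition~\ref{prop:gaps}, we assume that
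\begin{equation}\label{eq:standing}
 \gamma\le\rho^{N_3}.
\end{equation}
By Lemma~\ref{lem:basic},
\begin{equation}\label{eq:rho}
 DT=\kappa/\rho,\qquad T-1\ge1-t\ge2\rho^2,\qquad \beta_{D-1}\ge\rho^2,\qquad\delta_{D-1}\ge\rho.
\end{equation}

\begin{lemma}\label{lem:power}
Let $1\le N\le D$, and let $\zeta$ be a complex number with $0<|\zeta|\le2$. Suppose that $\eta\coloneqq\delta_{N-1}/|\zeta|^2\le1/(100D)$. Then
\[
 |\sigma_l(\zeta)/\zeta-1|\le10\eta\quad(l<N),\qquad
 |U_l(\zeta)/\zeta^l-1|\le20D\eta\quad(l\le N).
\]
Moreover, $|U_l(\zeta')|\le2|\zeta|^l$ whenever $|\zeta'|\le|\zeta|$ and $l\le N$.
\end{lemma}

\begin{proof}
The first bound follows by induction from \eqref{eq:ratio}, since $\alpha_l,\gamma_l\le\delta_{N-1}$. Multiplying the ratios gives the second. The third follows from the maximum principle.
\end{proof}

Write $f_1^2=\sum_hp_hf_h$, and let $\mu$ be the probability measure with mass $p_h$ at $y=x_h/t^2$. Its mean is $1$, and by \eqref{eq:weyl} its support lies in $[-1/10,T^2]$. Put
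\[
 W_i=\int(y^i-1)\,d\mu,\qquad w_l=\alpha_l(T-1)^2+\gamma_l(T^2-1)^2.
\]

\begin{lemma}\label{lem:moments}
\begin{enumerate}[label=(\roman*)]
\item If $1\le i\le D$ and $\delta_{i-1}\le\rho^{20}$, then
\[
 W_i=\sum_{l<i}w_l+O(\rho^{-8}\delta_{i-1}^2).
\]
In particular, $W_i\le\rho^{-5}\delta_{i-1}$.
\item We have $\delta_{l+1}\le\rho^{-20}\delta_l$ for $1\le l\le D-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(X_i)$ be the Markov chain with transition operator $L$ and $X_0=0$. Then $\mathbb E f_h(X_i)=x_h^i$. So $Z_i\coloneqq f_1(X_i)/t^i$ has mean $1$ and second moment $\int y^i\,d\mu$. That is,
\begin{equation}\label{eq:variance}
 W_i=\mathbb E(Z_i-1)^2.
\end{equation}

(i) Write $\delta=\delta_{i-1}$. By Lemma~\ref{lem:power},
\[
 Z_i=T^{\,i-X_i}\bigl(1+O(D\delta T^2)\bigr).
\]
We split \eqref{eq:variance} according to the number $r$ of steps that do not go up. The case $r=0$ contributes $O(D^2\delta^2T^4)$. If $r=1$, the exceptional step is made at some position $l<i$. It stays at $l$ with probability $\alpha_l(1+O(D\delta))$, and goes down with probability $\gamma_l(1+O(D\delta))$. These paths contribute $\sum_{l<i}w_l+O(D^2\delta^2T^6)$. Each $r\ge2$ contributes $O((D\delta T^4)^r)$, because $i-X_i\le2r$. Summing gives (i).

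(ii) We may assume that $\delta_l\le\rho^{20}$. With probability at least $\delta_{l+1}/2$, the first $l+1$ steps go up and the next one does not. In that event $X_{l+2}\in\{l,l+1\}$, so $Z_{l+2}-1\ge\rho^2$ by Lemma~\ref{lem:power} and \eqref{eq:rho}. Hence $W_{l+2}\ge\rho^4\delta_{l+1}/2$.

Since $\mu$ has mean $1$, for $i\ge2$ we have
\[
 W_i=\int(y-1)^2P_i(y)\,d\mu,\qquad P_i(y)=\sum_{s=0}^{i-2}(i-1-s)y^s.
\]
On the support of $\mu$ we have $P_i\ge1/2$, and so $P_{i+1}=yP_i+i\le(T^2+2D)P_i$. Thus $W_{l+2}\le\rho^{-2}W_{l+1}\le\rho^{-7}\delta_l$, and (ii) follows.
\end{proof}

In the next two lemmas we assume that
\begin{equation}\label{eq:small}
 \delta_1\le\rho^{N_2}.
\end{equation}
Let $R$ be the largest index with $\delta_R\le\rho^{N_1}$, and put $\lambda=R^{-1}\log(1/\delta_1)$. Then $R\le D-2$, and Lemma~\ref{lem:moments}(ii) gives $\rho^{N_1}<\delta_{R+1}\le\rho^{-20R}\delta_1$. Hence
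\begin{equation}\label{eq:lambda}
 R\ge N_2/40,\qquad 1/D\le\lambda\le40\log(1/\rho).
\end{equation}

We first find a part of the spectrum that is well spaced.

\begin{lemma}\label{lem:spacing}
Assume \eqref{eq:small}. If $x_h$ and $x_{h+1}$ both lie in $[\rho^{N_1/2},\rho^{50}]$, then $x_h\ge e^{\lambda/4}x_{h+1}$.
\end{lemma}

\begin{proof}
Put
\[
 \nu_l=\int_{y\ge1}y^l(y-1)^2\,d\mu,\qquad S_i=\sum_{l<i}\nu_l.
\]
The sequence $(\nu_l)$ is nondecreasing, and it is log-convex by the Cauchy--Schwarz inequality.

Let $i>R$ and $\delta_i\le\rho^{40}$. We have
\[
 W_{i+1}-W_i=\sum_{l<i}\int y^l(y-1)^2\,d\mu.
\]
The points $y<1$ contribute at most $DW_2\le\rho^{-6}\delta_1$ to this sum in absolute value. Also $w_i=(T-1)^2\delta_i+O(\gamma T^4)$. Since $\delta_i>\rho^{N_1}$, Lemma~\ref{lem:moments}(i) and \eqref{eq:rho} give
\begin{equation}\label{eq:Si}
 S_i=(T-1)^2\delta_i\bigl(1+O(\rho^{20})\bigr).
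\end{equation}

This applies to $i=R+1$, because $\delta_{R+1}\le\rho^{N_1-20}$. So $\nu_R\ge S_{R+1}/D\ge\rho^{N_1+6}$, whereas $\nu_0\le W_2\le\rho^{-5}\delta_1$. Thus $\nu_R/\nu_0\ge\delta_1^{-1/2}$.

Now let $i\ge R$ and put $q=(\nu_i/\nu_0)^{1/i}$. By log-convexity, $q\ge e^{\lambda/2}$ and $\nu_l\le\nu_iq^{l-i}$ for $l\le i$. Hence $S_i\le\nu_i/(q-1)$, that is,
\[
 S_{i+1}\ge qS_i\ge e^{\lambda/2}S_i.
\]
Apply this with $i=D-h-1$. By \eqref{eq:Si} and \eqref{eq:weyl}, we get $x_h/x_{h+1}\ge e^{\lambda/2}(1-O(\rho^{20}))$. The lemma follows because $\lambda\ge1/D\ge\rho$.
\end{proof}

Multiplying by a suitable standard sequence carries the top of the spectrum into this well-spaced part. As a result, a gap near the top is either large or extremely small.

\begin{lemma}\label{lem:dichotomy}
Assume \eqref{eq:small}. If $1\le j<D$ and $x_j\ge\rho^{700}$, then
\[
 x_j-x_{j+1}\ge\rho^{710}\qquad\text{or}\qquad x_j-x_{j+1}\le\delta_1^{110}.
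\]
\end{lemma}

\begin{proof}
Put $x=x_j$ and $x'=x_{j+1}$. We may assume that $x-x'<\rho^{10}x$. By Lemma~\ref{lem:moments}(ii) and \eqref{eq:weyl}, there is an eigenvalue $s$ in $[\rho^{40B+81},\rho^{40B+60}]$. Put $z=sx$ and $\omega=B\lambda$. By \eqref{eq:lambda},
\[
 [ze^{-\omega},ze^{\omega}]\subseteq[\rho^{N_1/10},\rho^{50}].
\]
Let $Y$ be the set of eigenvalues in $[ze^{-\omega},ze^\omega]$. Lemma~\ref{lem:spacing} gives $|Y|\le d$. Define
\[
 \psi(v)=\prod_{y\in Y}\frac{v-y}{z+y},\qquad
 F_\zeta(l)=U_l(s)U_l(\zeta),\qquad
 \Xi(\zeta)=\frac{(\psi(L)F_\zeta)(i)}{F_\zeta(i)},
\]
where $i=\lfloor R/2\rfloor$. By \eqref{eq:lambda} we may assume $R\ge6d$, so both $i$ and $R-i-d$ are at least $R/3$.

Let $\zeta$ lie in the complex disc $|\zeta-x|\le x/2$. By Lemma~\ref{lem:power}, we have $F_\zeta(l+1)=s\zeta F_\zeta(l)(1+O(\rho^{4N_1/5}))$ for $l<R$. Also $\alpha_l,\gamma_l\le\rho^{N_1}$ for $l\le R$. Hence
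\[
 (L^rF_\zeta)(i)=(s\zeta)^rF_\zeta(i)\bigl(1+O(\rho^{N_1/2})\bigr)\qquad(r\le d).
\]
So $\Xi$ is holomorphic on this disc, and
\begin{equation}\label{eq:Xi1}
 \Xi(\zeta)=\psi(s\zeta)+O(\rho^{N_1/2}).
\end{equation}

We claim that
\begin{equation}\label{eq:Xi2}
 \Xi(x),\ \Xi(x')=O(\delta_1^{B/3}).
\end{equation}
Let $\zeta\in\{x,x'\}$. Then $F_\zeta$ is a product of two standard sequences, so $F_\zeta=\sum_hp'_hf_h$ for a probability vector $(p'_h)$. Therefore
\[
 (\psi(L)F_\zeta)(i)=\sum_{x_h\notin Y}p'_h\psi(x_h)f_h(i).
\]
For $l\le R$, the number $F_\zeta(l)$ lies between $z^l/2$ and $2z^l$. We estimate the terms with small and large $x_h$ separately.

If $x_h<ze^{-\omega}$, then $|x_h|<ze^{-\omega}$ by \eqref{eq:weyl}. We have $|\psi(x_h)|\le1$, and $|f_h(i)|\le2(ze^{-\omega})^i$ by Lemma~\ref{lem:power}. These terms contribute $O(e^{-\omega R/3})$ to $\Xi(\zeta)$.

For the other terms, evaluate $F_\zeta=\sum_hp'_hf_h$ at $R$. By Lemma~\ref{lem:power}, we have $f_h(R)\ge x_h^R/2$ if $x_h\ge z$, and $|f_h(R)|\le2z^R$ otherwise. Hence
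\[
 \sum_{x_h\ge z}p'_h(x_h/z)^R=O(1).
\]
If $x_h>ze^\omega$, then $|\psi(x_h)f_h(i)|\le2z^i(x_h/z)^{i+d}$. So these terms contribute $O(e^{-\omega(R-i-d)})$. Since $e^{-\omega R}=\delta_1^B$, this proves \eqref{eq:Xi2}.

By \eqref{eq:Xi1} and \eqref{eq:Xi2}, we have $\psi(z)=O(\rho^{N_1/2})$. Thus some $y_*\in Y$ satisfies $|z-y_*|\le\rho^{10}z$. Let $\zeta\in[x',x]$. Then $|s\zeta-y_*|\le2\rho^{10}z$. Lemma~\ref{lem:spacing} and the bound $\lambda\ge1/D$ give $|s\zeta-y|\ge\rho(z+y)$ for every other $y\in Y$. It follows that $z|\psi'(s\zeta)|\ge\rho^d$.

Applying Cauchy's estimate to the error term in \eqref{eq:Xi1}, we obtain $x|\Xi'(\zeta)|\ge\rho^d/2$ on $[x',x]$. The mean value theorem and \eqref{eq:Xi2} now give
\[
 x-x'=O(\rho^{-d}\delta_1^{B/3}),
\]
which is at most $\delta_1^{110}$ by \eqref{eq:small}.
\end{proof}

We can now rule out the extremely small gaps.

\begin{proposition}\label{prop:gaps}
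Assume \eqref{eq:hyp} and \eqref{eq:standing}. Then $x_j-x_{j+1}\ge\rho^{N_2+1}$ for $0\le j\le\min\{31,D-1\}$.
\end{proposition}

\begin{proof}
Suppose first that $\delta_1>\rho^{N_2}$. Then Lemma~\ref{lem:alt}(b) is incompatible with \eqref{eq:standing}, so (a) holds. By \eqref{eq:weyl}, every gap is at least $\delta_1-\gamma-6\eps\ge\rho^{N_2+1}$.

Now assume \eqref{eq:small}, and put $g=\rho^{710}$. We have $D>64$ by \eqref{eq:lambda}, and $x_0-x_1\ge g$ by \eqref{eq:rho}. Lemma~\ref{lem:moments}(ii) and \eqref{eq:weyl} give $x_{34}\ge\rho^{690}$.

Define a \emph{cluster} to be a maximal run $x_j,\ldots,x_a$, with $1\le j\le33$ and $j<a$, in which consecutive terms differ by at most $\delta_1^{110}$. Its width is at most $w\coloneqq D\delta_1^{110}$, so its terms exceed $\rho^{700}$ and $a\le D-2$. By Lemma~\ref{lem:dichotomy}, a cluster is at distance at least $g$ from all other eigenvalues. By the same lemma, it suffices to show that there is no cluster with $j\le31$.

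\emph{Step 1: every cluster satisfies $\gamma_{D-j}\le\delta_1^{110}$.}
Let $M_I$ be the principal submatrix of $M$ on $I=\{D-a,\ldots,D-j\}$, and put $J=[x_a-g/4,x_j+g/4]$. By Lemma~\ref{lem:basic}, the two blocks of $M$ on either side of $I$ have their spectra at distance at least $g/2$ from $J$.

Taking a Schur complement, we see that $\zeta\in J$ is an eigenvalue of $M$ if and only if it is an eigenvalue of $M_I+\Sigma(\zeta)$. Here $\Sigma(\zeta)$ is a diagonal matrix in which only the first and last entries can be nonzero. Their absolute values are at most $2\gamma_{D-a}/g$ and $2\gamma_{D-j+1}/g$, respectively. As functions of $\zeta$, both have Lipschitz constant at most $4\gamma/g^2\le1/2$.

Each ordered eigenvalue of $M_I+\Sigma(\zeta)$ is therefore a $\frac12$-Lipschitz function of $\zeta$. It takes values within $O(\eps)$ of $[x_a,x_j]$, so it has a fixed point in $J$. This fixed point is an eigenvalue of $M$ and hence belongs to the cluster. It follows that
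\begin{equation}\label{eq:block}
 \|M_I+\Sigma(x_j)-x_j\,\mathrm{Id}\|\le2w.
\end{equation}
The last off-diagonal entry gives $\beta_{D-j-1}\gamma_{D-j}\le4w^2$. By \eqref{eq:rho}, we get $\gamma_{D-j}\le\delta_1^{110}$.

\emph{Step 2: there is at most one cluster, and it has two terms.}
Suppose that a cluster exists. If Lemma~\ref{lem:alt}(b) held, Step 1 would give $\gamma_2\le4^{110}\gamma_2^{1.1}$, contrary to \eqref{eq:standing}. So (a) holds, and
\[
 \alpha_{i+1}-\alpha_i\ge\delta_1-2\gamma_{i+1}\ge\delta_1/2\qquad(i,i+1\in I).
\]
By \eqref{eq:block}, however, any two diagonal entries of $M_I+\Sigma(x_j)$ differ by at most $4w$. The first entry of $\Sigma(x_j)$ has absolute value at most $2\delta_1^{110}/g$.

This is possible only if $|I|=2$ and the last entry of $\Sigma(x_j)$ has absolute value at least $\delta_1/4$. Hence $a=j+1$ and $\gamma_{D-j+1}\ge g\delta_1/8$. In particular,
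\begin{equation}\label{eq:jump}
 \gamma_{D-j}\le\delta_1^{110}<\delta_1^2\le\gamma_{D-j+1}.
\end{equation}
Since $(\gamma_i)$ is nondecreasing, at most one $j$ satisfies \eqref{eq:jump}.

\emph{Step 3: there is no cluster with $j\le31$.}
Suppose that there is one, so that $2\le a=j+1\le32$. By Step 2, no cluster starts at $a+1$. Thus both $x_a-x_{a+1}$ and $x_{a+1}-x_{a+2}$ are at least $g$. By \eqref{eq:piratio}, \eqref{eq:rho} and \eqref{eq:jump},
\[
 \pi_{D-a-2}\le\rho^{-4}\gamma_{D-j}^2\,\pi_{D-a},\qquad
 \pi_{D-a}\ge\pi_D\gamma_D\cdots\gamma_{D-j}\ge\tfrac12\delta_1^{62}\gamma_{D-j}.
\]
Therefore
\[
 \pi_{D-a-2}/\pi_{D-a}^2\le2\rho^{-4}\delta_1^{48}\le g^K.
\]
By Proposition~\ref{prop:products}, the product of any two members of $\cF_a$ lies in $\cF_{a+1}$.

Choose nonzero $f,f'\in\cF_a$ that vanish on two disjoint sets of $a$ points. By Lemma~\ref{lem:standard}(iii), they have no other zeros. So $ff'$ has exactly $2a$ zeros, and it is nonzero because $D>2a$. Since $2a>a+1$, this contradicts Lemma~\ref{lem:standard}(iii) for $\cF_{a+1}$.
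\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollaries~\ref{cor:gap} and~\ref{cor:smallest}]
Since $t/D\le1/3$, there is an absolute constant $C_1$ such that
\begin{equation}\label{eq:tform}
 c_D/k\le(t/D)^{C_1}
\end{equation}
implies \eqref{eq:standing}. Assume \eqref{eq:hyp} and \eqref{eq:tform}. By Proposition~\ref{prop:gaps}, the number $g$ in Theorem~\ref{thm:gaps} is at least $\rho^{N_2+1}$. As $N_3\ge C_0(N_2+1)$, that theorem shows that $\Gamma$ is $Q$-polynomial with respect to $E_1$.

Put $C=3C_1$. By Lemma~\ref{lem:basic}, we have $D/t\le8Db\le(D(b+1))^3$. Hence the inequality in Theorem~\ref{thm:main} implies \eqref{eq:tform}, which proves that theorem.

If $\Gamma$ is not $Q$-polynomial with respect to $E_1$, then \eqref{eq:tform} fails. This gives $t<D(c_D/k)^{1/C_1}\le D(c_D/k)^{1/C}$, which is Corollary~\ref{cor:gap}. Corollary~\ref{cor:smallest} follows from Theorem~\ref{thm:main} and the equality case of \eqref{eq:HHL}.
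\end{proof}

\section{Necessity of the hypotheses in diameter three}

We give two families of point graphs of generalized hexagons; see \cite[Section~6.5]{BCN}. In each, we use the equality case of \eqref{eq:HHL} to see that the graphs are not $Q$-polynomial with respect to $E_1$. The first family shows that $C\ge3$.

\begin{example}[Hexagons of order $(q^3,q)$]
For every prime power $q$, there is a generalized hexagon whose point graph has intersection array $\{q^3(q+1),q^4,q^4;1,1,q+1\}$. Here $a_1=q^3-1<k^{3/4}$, so \eqref{eq:hyp} holds. We have
\[
 \theta_1=q^3+q^2-1,\qquad\theta_3=-(q+1),\qquad b=\frac{q^2}{q+1},\qquad\frac k{c_3}=q^3.
\]
As $q\to\infty$, we have $u_1\sim1/q$ and $u_3=-c_3u_2/(a_3-\theta_1)=O(q^{-3})$. The factor with $i=2$ in \eqref{eq:HHL} equals $b+1$, so the product is asymptotic to $q^2$. For large $q$ it exceeds $-\theta_3$, and the graph is not $Q$-polynomial with respect to $E_1$. Since $k/c_3\sim b^3$, the exponent of $b+1$ in Theorem~\ref{thm:main} cannot be smaller than $3$.
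\end{example}

\begin{example}[Flag graphs of projective planes]
The line graph of the incidence graph of $\operatorname{PG}(2,q)$ has intersection array $\{2q,q,q;1,1,2\}$. For this graph,
\[
 \theta_1=q-1+\sqrt q,\qquad\theta_3=-2,\qquad b=\frac q{q+\sqrt q}<1,\qquad\frac k{c_3}=q.
\]
So the inequality in Theorem~\ref{thm:main} holds for all large $q$. However, $(u_1,u_2,u_3)$ tends to $(1/2,0,0)$, and the product in \eqref{eq:HHL} tends to $4$. Hence, for large $q$, the graph is not $Q$-polynomial with respect to $E_1$. It has $c_2=1$ and $a_1=k/2-1$, so hypothesis \eqref{eq:hyp} cannot be omitted.
\end{example}

\end{document}
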